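\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\bH}{\overline H}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Homogenization beyond polynomial growth]{Homogenization of the Hamilton-Jacobi Equation\\ beyond Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
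\subjclass[2020]{35B27, 35F21 (primary), and 20F67, 20F69, 37J51, 49L25 (secondary)}

\begin{abstract}
We prove a homogenization theorem for Hamilton-Jacobi equations that are invariant under a non-elementary hyperbolic group, for instance on the universal cover of a closed negatively curved manifold. The Hamiltonian is coercive and need not be convex. The limit problem is posed on a locally compact, infinite-dimensional space of paths of geodesic currents, which depends only on the group. For Tonelli Hamiltonians the limit is given by a Hopf-Lax formula. We also construct a regular cover of a closed surface on which homogenization fails, so that some hypothesis on the group is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Lions, Papanicolaou and Varadhan \cite{LPV} says that solutions of a periodic Hamilton-Jacobi equation on $\R^n$ have a limit when they are observed at larger and larger scales. Periodicity makes sense with respect to any group of isometries, and it is natural to ask for which groups this remains true. The known answers concern groups of polynomial growth. They leave out the universal cover of every closed surface of genus at least two.

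In this article we prove homogenization for all non-elementary hyperbolic groups. We first recall the problem and describe the limit space. The results are stated in subsection \ref{secmain}.

\subsection{Homogenization on Covering Spaces}
Let $(X,d_X)$ be a connected Riemannian manifold without boundary, on which a group $\G$ acts by isometries, freely, properly discontinuously and cocompactly. Given a $\G$-invariant Hamiltonian $H:T^*X\to\R$ and $\e>0$, consider the problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\partial_t v^\e+H\big(x,\tfrac1\e\, d_xv^\e\big)=0 & x\in X,\ t>0,\\
v^\e(x,0)=f_\e(x).
\end{array}\right.
\end{equation}
One looks for a limit space on which convergence of the data $f_\e$ implies convergence of the solutions $v^\e$.

For $\Z^n$ acting on $\R^n$ this is the classical theorem, which needs coercivity of $H$ but no convexity \cite{LPV,Evans}. For Tonelli Hamiltonians, Contreras, Iturriaga and Siconolfi \cite{CIS} treated abelian groups. There the limit space is $\G\otimes\R$, and the effective Lagrangian is Mather's $\beta$-function \cite{Mather}. Sorrentino \cite{Sor} asked the question for a general group $\G$ and answered it for virtually nilpotent groups, where the limit space is a Carnot group. Versions of the abelian theory for networks and for random Hamiltonians appear in \cite{PSS,PS}.

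In all these works the limit space is the Gromov--Hausdorff limit of $(X,\e d_X)$. As explained in \cite{Sor}, this is the reason for the restriction to polynomial growth. The rescaled hyperbolic plane has no such limit.

\subsection{Main Goal}
We shall show that for hyperbolic groups the solutions converge although the metric spaces do not.

\subsubsection{The Limit Space}
Fix $o\in X$ and identify $\G$ with the orbit of $o$. On $\Z^n$ the large-scale position of a point is measured by linear functions. On a hyperbolic group we use instead the vector space $\cP$ of \emph{potentials}: functions on $\G$ that are additive along geodesics up to a bounded error. This space contains the homomorphisms, the quasimorphisms, and the distance from $o$ in every invariant Riemannian metric.

The rescaled values of all potentials on a long geodesic segment converge, along subsequences, to a \emph{current} $\nu$. The currents form a convex cone $\cC$. We write $\pr p\nu$ for the pairing with $p\in\cP$, $|\nu|$ for the pairing with the word length, and $\check\nu$ for the current of the reversed segments. For the universal cover of a closed negatively curved manifold, $\cC$ is the cone of finite invariant measures of the geodesic flow.

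To $g\in\G$ we associate a path $\pi_\e g$, which records the rescaled values of the potentials along the geodesic from $o$ to $g$. The limits of these paths form the space
$$
\cT=\big\{\xi:[0,|\xi|]\to\cC\ :\ \xi(0)=0,\ \ \xi(r')-\xi(r)\in\cC,\ \ |\xi(r')-\xi(r)|=r'-r\ \text{ for } r\le r'\big\}.
$$
With the uniform topology, $\cT$ is locally compact. It carries dilations and a concatenation $*$. We write $\xi_\infty$ for the endpoint of $\xi$, and $\dot\xi$ for its final velocity when this exists. As in \cite{CIS}, we say that functions $F_\e$ on $X$ converge to $\bar F:\cT\to\R$ if $F_{\e_n}(g_n)\to\bar F(\xi)$ whenever $\e_n\to0$ and $\pi_{\e_n}g_n\to\xi$. This is a locally uniform convergence. Precise definitions are in section \ref{secgeo}.

\subsubsection{Main Results}\label{secmain}

\begin{MainTheorem}
Let $\G$ be a non-elementary hyperbolic group acting on $X$ as above. Let $H:T^*X\to\R$ be locally Lipschitz, coercive and $\G$-invariant. Let $f_\e:X\to\R$ be equiLipschitz for the metrics $\e d_X$ and converge to $\bar f:\cT\to\R$. Then:
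\begin{itemize}
\item[i)] As $\e\to0$, the viscosity solutions $v^\e$ of \eqref{HJ} converge locally uniformly to a continuous function $\bar v:\cT\times[0,\infty)\to\R$, which depends only on $H$ and $\bar f$.

\item[ii)] There is an effective Hamiltonian $\bH:\cP\times\{\mu\in\cC:|\mu|=1\}\to\R$, depending only on $H$, such that $\bar v$ is a viscosity solution (Definition \ref{defvisc}) of
$$
\partial_t\bar v+\bH(D\bar v,\dot\xi)=0,\qquad \bar v(\cdot,0)=\bar f .
$$
If $p$ is a quasimorphism, $\bH(p,\mu)$ does not depend on $\mu$. If $p$ is a homomorphism, it equals the constant in the classical cell problem on $X/\G$.

\item[iii)] If $H$ is Tonelli, there is a continuous, convex and superlinear function $\beta:\cC\to\R$, given by \eqref{defbeta}, such that for $t>0$
$$
\bar v(\xi,t)=\min\left\{\bar f(\zeta*\chi')+t\,\beta\Big(\frac{\chi_\infty+\check\chi'_\infty}{t}\Big)\ :\ \zeta,\chi,\chi'\in\cT,\ \ \xi=\zeta*\chi\right\}.
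$$
\end{itemize}
\end{MainTheorem}

No subsequence or ultrafilter is involved. The following consequence makes no reference to $\cT$.

\begin{Cor}\label{cor}
Let $X$ be the universal cover of a closed negatively curved manifold $M$, and let $H$ be as above. Let $d_1,\dots,d_k$ be the distances on $X$ defined by Riemannian metrics on $M$, and let
$f_\e=F(\e d_1(o,\cdot),\dots,\e d_k(o,\cdot))$ with $F$ Lipschitz. Then $\lim_{\e\to0}v^\e(o,t)$ exists. Moreover, for every ergodic probability measure of the geodesic flow of $M$, the limit $\lim_{\e\to0}v^\e(\g(r/\e),t)$ exists for all $r,t\ge0$ along the lifts $\g$ of almost every geodesic, and does not depend on $\g$.
\end{Cor}

For arbitrary groups the answer to the question of \cite{Sor} is negative, whatever limit space one proposes.

\begin{Theorem}\label{thmB}
There is a regular cover $X$ of a closed Riemannian surface of genus two, with deck group $\G$, and a homomorphism $\mathfrak h:\G\to\Z$ with the following property. Let $H(x,P)=\frac12\|P\|^2$, and let $v^\e_\pm$ solve \eqref{HJ} with data $\e p_\pm$, where $p_\pm$ are Lipschitz extensions of $g\mapsto|g|\pm\mathfrak h(g)$. Then there are no maps $\pi_\e$ from $\G$ to a metric space such that:
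\begin{itemize}
\item[a)] $\pi_{\e_n}g_n$ has a convergent subsequence whenever $\e_n\to0$ and $\e_n|g_n|$ is bounded;
\item[b)] every such limit is the limit of a full family $\pi_\e g_\e$ as $\e\to0$;
\item[c)] the data $\e p_\pm$ and the solutions $v^\e_\pm(\cdot,1)$ converge.
\end{itemize}
\end{Theorem}

\begin{Rem}
({\it i}) Let $H=\frac12\|P\|^2$ for an invariant metric with distance $d_2$, and put $p_i=d_i(o,\cdot)$. Then \eqref{defbeta} gives $\beta(\nu)=\frac12\pr{p_2}{\nu}^2$. On a universal cover, $\beta$ therefore contains the marked length spectrum. By \cite{Otal,Croke}, a negatively curved metric on a closed surface is determined up to isometry by its effective Lagrangian.

({\it ii}) In the same example, part iii) gives $\bH(p_1,\mu)=\frac12\pr{p_1}\mu^2/\pr{p_2}\mu^2$. This depends on $\mu$ in general, so the cell problem for $p_1$ has no bounded corrector. Hence the perturbed test function method is not available. Without convexity, there is no action functional to which a subadditive argument could be applied either. We prove i) by comparing directly two solutions at unrelated scales.

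({\it iii}) Two limitations should be noted. The maps $\pi_\e$ do not distinguish geodesics from $o$ with the same statistics, and convergent data cannot distinguish them either. (For Tonelli Hamiltonians, Proposition \ref{propaction} describes the action between arbitrary points and has no such restriction.) Also, we do not prove uniqueness for the equation in ii). The proof of convergence does not need it.
\end{Rem}

\begin{Rem}
Several ingredients come from earlier work. Our potentials are the hyperbolic metric potentials of Cantrell, Reyes and Sert \cite{CRS}, whose convex translation cones are the finite-dimensional projections of $\cC$. Geodesic currents are due to Bonahon \cite{Bon}, and stable lengths were extended to them in \cite{EPS,CRS}. The use of the Morse lemma for action minimizers, and of invariant measures in place of rotation vectors, goes back to Boyland and Gol\'e \cite{BG,Boy}. The space $\cT$ resembles the models of real trees by spaces of functions in \cite{DP}. For two-player games whose payoff is a single distance, limit values are studied in \cite{AGM}. The group in Theorem \ref{thmB} is a variant of the lacunary construction of Thomas and Velickovic \cite{TV}.
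\end{Rem}

\subsection{Organization of the Article}
\mbox{}

\noindent - {\sc Section} \ref{secsetting} collects the facts we need on hyperbolic groups and viscosity solutions.

\noindent - {\sc Section} \ref{secgeo} constructs the limit space and the rescaling maps.

\noindent - {\sc Section} \ref{sechom} contains the proof of the Main Theorem. Its core is Theorem \ref{thmstat}.

\noindent - {\sc Appendix} \ref{app} contains the proof of Theorem \ref{thmB}.

\section{Setting: Hyperbolic Groups and Invariant Hamiltonians}\label{secsetting}

\subsection{The Group}
Fix a finite symmetric generating set of $\G$, with word length $|g|$ and word metric $d$. On the orbit of $o$ the metrics $d$ and $d_X$ are bi-Lipschitz equivalent. A geodesic in $\G$ is a sequence $(\g_j)$ with $d(\g_i,\g_j)=|i-j|$. The Gromov product is
$$(x|y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big).$$
We call $|g|+|h|-|gh|=2(g^{-1}|h)_e$ the \emph{defect} of the product $g\cdot h$.

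Except in the Appendix, $\G$ is hyperbolic and non-elementary (not virtually cyclic). There is then $\delta\ge1$ such that the following hold; see \cite[Chapter III.H]{BH} for the first three and \cite[Lemma 2.4]{Gou} for the last.
\begin{itemize}
\item[(G1)] $(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta$.
\item[(G2)] If $\g,\g'$ are geodesics from $z$ to $x$ and to $y$, then $d(\g_j,\g'_j)\le\delta$ for $j\le(x|y)_z$.
\item[(G3)] (Morse lemma) The Hausdorff distance between a quasi-geodesic and a geodesic with the same endpoints is bounded in terms of the quasi-geodesic constants.
\item[(G4)] There is $C$ such that for all $g,h\in\G$ some $a$ with $|a|\le C$ satisfies $|gah|\ge|g|+|h|$.
\end{itemize}

\subsection{The Hamiltonian}
We assume that $H$ is the lift of a locally Lipschitz function on $T^*(X/\G)$ that tends to $+\infty$ as $\|P\|\to\infty$. It is \emph{Tonelli} if it is also $C^2$, superlinear, and has positive definite Hessian in the fibres.

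A family $f_\e:X\to\R$ is \emph{admissible} if the functions $f_\e/\e$ have a common Lipschitz constant $K_0$. Put $C_H=\sup\{|H(x,P)|:\|P\|\le K_0\}$. We use the following standard facts on viscosity solutions. See \cite{Barles,Tran}; the proofs apply to $X$ because it covers a closed manifold.
\begin{itemize}
\item[(P1)] Problem \eqref{HJ} has a unique Lipschitz solution $v^\e(\cdot,t)=S^\e_tf_\e$. It is $C_H$-Lipschitz in $t$, and admissible uniformly in $t$. There is $\Lambda=\Lambda(H,K_0)$ such that, if two data with constant $K_0$ satisfy $f_\e\le f'_\e$ on $\{y:\e d_X(x,y)\le\Lambda t\}$, then $S^\e_tf_\e(x)\le S^\e_tf'_\e(x)$.
\item[(P2)] If $f_\e$ is also bounded and $\tau>0$, the equation
\begin{equation}\label{stat}
u+\tau H\big(x,\tfrac1\e\, du\big)=f_\e
\end{equation}
has a unique bounded Lipschitz solution $J^\e_\tau f_\e$. These solutions form an admissible family, and $|J^\e_\tau f_\e-f_\e|\le\tau C_H$. Bounded Lipschitz subsolutions of \eqref{stat} lie below bounded Lipschitz supersolutions.
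\end{itemize}
Both $S^\e_t$ and $J^\e_\tau$ preserve order and commute with the addition of constants.

\section{Large Scale Geometry: Currents and the Limit Space}\label{secgeo}

\subsection{Potentials and Currents}

\begin{Def}[\cite{CRS}]
A function $p:\G\to\R$ is a \emph{potential} if, for some $C$ and all $g,h\in\G$,
\begin{equation}\label{pot}
|p(gh)-p(g)-p(h)|\le C\,(1+|g|+|h|-|gh|).
\end{equation}
We denote by $\cP$ the vector space of potentials.
\end{Def}

Potentials are Lipschitz. The word length and the quasimorphisms are potentials, and if $p$ is one, so is $g\mapsto p(g^{-1})$. The next lemma applies in particular to invariant Riemannian distances from $o$.

\begin{Lem}\label{lempot}
Let $p:\G\to\R$ be subadditive. Suppose that $e$ is joined to each $g$ by a quasi-geodesic all of whose points $z$ satisfy $p(z)+p(z^{-1}g)\le p(g)+C$, with constants independent of $g$. Then $p\in\cP$.
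\end{Lem}

\begin{proof}
By subadditivity, multiplying the argument of $p$ by $a$ on either side changes $p$ by $O(|a|)$. Let $t$ be the defect of $g\cdot h$. By (G2) and (G3), the quasi-geodesic to $gh$ contains a point $z$ with $d(z,g)=O(1+t)$. Hence
$p(gh)=p(z)+p(z^{-1}gh)+O(1)=p(g)+p(h)+O(1+t)$.
\end{proof}

Give $\cP$ the seminorm $\|p\|=\limsup_{|g|\to\infty}|p(g)|/|g|$. Suppose that $p,p'$ satisfy \eqref{pot} with the same $C$ and differ by at most $1$ on the ball of radius $N$. Cutting geodesics into pieces of length $N$ gives $\|p-p'\|\le(2C+1)/N$. Since balls are finite, $\cP$ is separable.

Fix a dense sequence $p_1=|\cdot|,p_2,p_3,\dots$ with $p_i(e)=0$. Put $c_1=1$. For $i\ge2$ choose $c_i>0$ so that $c_ip_i$ is $2^{-i}$-Lipschitz and satisfies \eqref{pot} with constant $2^{-i}$. Define
$$Z:\G\to\ell^2,\qquad Z(g)=(c_ip_i(g))_{i\ge1}.$$
Then $Z$ is $2$-Lipschitz and
\begin{equation}\label{Zadd}
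\|Z(gh)-Z(g)-Z(h)\|\le2\,(1+|g|+|h|-|gh|).
\end{equation}

\begin{Def}
A \emph{current} is a limit $\nu=\lim\e_nZ(g_n)$ in $\ell^2$, with $\e_n\to0$. The set of currents is denoted by $\cC$.
\end{Def}

For such a sequence and any $p\in\cP$, density of the $p_i$ shows that $\pr p\nu:=\lim\e_np(g_n)$ exists, depends only on $\nu$, and is linear in $\nu$. In particular $|\nu|:=\lim\e_n|g_n|$ is the first coordinate of $\nu$, and $\check\nu:=\lim\e_nZ(g_n^{-1})$ is well defined.

\begin{Rem}
This remark explains the terminology and is not used below. Let $X$ be the universal cover of a closed negatively curved manifold $M$. Integrating a H\"older function on the unit tangent bundle of $M$ along the geodesic from $o$ to $g$ defines a potential. Such potentials are dense: smooth out $(g,h)\mapsto p(g^{-1}h)/T$ to an invariant function on $X\times X$, evaluate it at the ends of geodesic segments of length $T$, and let $T\to\infty$. So currents are the limits of rescaled arclength measures on long geodesic segments. These are exactly the finite invariant measures of the geodesic flow.
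\end{Rem}

\subsection{Rescaling Maps}
The set $V=\{z\in\ell^2: z_1=1,\ |z_i|\le2^{-i}\text{ for }i\ge2\}$ is compact and convex. Let $\cY$ be the space of Lipschitz paths $\xi:[0,\infty)\to\ell^2$ with $\xi(0)=0$, whose derivative lies in $V$ almost everywhere on some interval $[0,|\xi|]$, and which are constant afterwards, with value $\xi_\infty$. We give $\cY$ the uniform distance.

Paths in $\cY$ are $2$-Lipschitz, and $|\xi|$ is the first coordinate of $\xi_\infty$. The sets $\{|\xi|\le\rho\}$ are compact by the Arzel\`a--Ascoli theorem. The concatenation $\xi*\eta$ follows $\xi$ and then $\xi_\infty+\eta$; it depends continuously on $(\xi,\eta)$. Dilations are defined by $(\lambda\cdot\xi)(r)=\lambda\xi(r/\lambda)$. We write $[\nu]\in\cY$ for the straight path from $0$ to $\nu$. The \emph{limit space} is
$$\cT=\{\xi\in\cY:\ \xi(r')-\xi(r)\in\cC\ \text{ for all }r\le r'\}.$$

For each $g\in\G$ choose a geodesic $(\g_j)$ from $e$ to $g$. Let $\pi_\e g\in\cY$ be the piecewise affine path with $|\pi_\e g|=\e|g|$ and $(\pi_\e g)(\e j)=\e Z(\g_j)$.

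\begin{Lem}\label{lempi}
\begin{itemize}
\item[a)] $\|(\pi_\e g)(r)-(\pi_\e h)(r)\|\le2\delta\e$ for $r\le\e(|g|-d(g,h))$. Moreover, $\|\pi_\e g-\pi_\e h\|_\infty\le C\e\, d(g,h)$.
\item[b)] $\|\pi_\e(gh)-\pi_\e g*\pi_\e h\|_\infty\le C\e\,(1+|g|+|h|-|gh|)$.
\item[c)] Let $\e_n\to0$ and $\pi_{\e_n}x_n\to\xi$, and let $\e_nd(x_n,y_n)$ be bounded. Along a subsequence there are $\zeta,\chi,\chi'\in\cT$ with
$$\xi=\zeta*\chi,\qquad\pi_{\e_n}y_n\to\zeta*\chi',\qquad\e_nZ(y_n^{-1}x_n)\to\chi_\infty+\check\chi'_\infty .$$
\end{itemize}
\end{Lem}

\begin{proof}
Part a) follows from (G2), since $(g|h)_e\ge|g|-d(g,h)$.

For b), let $2t$ be the defect. By (G2), the geodesic to $gh$ stays $\delta$-close to the geodesic to $g$ for its first $|g|-t$ steps. For its last $|h|-t$ steps it stays $\delta$-close to $(g\g_j)$, where $\g$ is the geodesic to $h$. The defect of $g\cdot\g_j$ is at most $2t$, so \eqref{Zadd} gives the claim.

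For c), note first that by \eqref{Zadd} every limit of paths $\pi_{\e_n}g_n$ lies in $\cT$. Let $z_n$ be the point at distance $\lfloor(x_n|y_n)_e\rfloor$ from $e$ on the geodesic to $x_n$. By (G2), the products $z_n\cdot(z_n^{-1}x_n)$, $z_n\cdot(z_n^{-1}y_n)$ and $(y_n^{-1}z_n)\cdot(z_n^{-1}x_n)$ have bounded defect. Let $\zeta,\chi,\chi'$ be subsequential limits of the images under $\pi_{\e_n}$ of $z_n$, $z_n^{-1}x_n$, $z_n^{-1}y_n$, and apply b) and \eqref{Zadd}.
\end{proof}

\begin{Prop}\label{propspace}
The set $\cC$ is a closed convex cone. Every limit of paths $\pi_{\e_n}g_n$ with $\e_n\to0$ lies in $\cT$, and every $\xi\in\cT$ is the limit of a full family $\pi_\e g_\e$ as $\e\to0$.
\end{Prop}

\begin{proof}
By definition $\cC$ is a closed cone, and we have just seen that limits lie in $\cT$. Let $\cT_0\subset\cT$ be the set of limits of full families. It is closed. By (G4) and Lemma \ref{lempi} it is stable under concatenation.

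We claim that $[\nu]\in\cT_0$ for each $\nu=\lim\e_nZ(g_n)$. Fix $n$. Using (G4), define $h_0=e$ and $h_{j+1}=h_ja_jg_n$, with $|a_j|\le C$ and $|h_{j+1}|\ge|h_j|+|g_n|$. By \eqref{Zadd}, $Z(h_j)=jZ(g_n)+O(j)$. For $j\le k$ the defect of $h_j\cdot(h_j^{-1}h_k)$ is at most $Ck$. These constants do not depend on $n$. Take $k=\lfloor\e_n/\e\rfloor$. By Lemma \ref{lempi} b), at each time $\e|h_j|$ the path $\pi_\e h_k$ is within $O(\e_n)$ of $\e jZ(g_n)$. Hence
$$\limsup_{\e\to0}\big\|\pi_\e h_k-[\e_nZ(g_n)]\big\|_\infty=O(\e_n).$$
Letting $n\to\infty$ proves the claim.

So $\cT_0$ contains all polygonal paths with increments in $\cC$. Looking at their endpoints shows that $\cC$ is convex. These paths are dense in $\cT$, so $\cT_0=\cT$.
\end{proof}

\subsection{Convergence of Functions}

\begin{Def}\label{defconv}
An admissible family $F_\e$ \emph{converges} to $\bar F:\cT\to\R$ if $F_{\e_n}(g_n)\to\bar F(\xi)$ whenever $\e_n\to0$ and $\pi_{\e_n}g_n\to\xi$.
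\end{Def}

By Proposition \ref{propspace} and a diagonal argument, $\bar F$ is then continuous. By compactness, for any continuous extension of $\bar F$ to $\cY$ and any $\rho$,
$$\lim_{\e\to0}\ \sup_{\e|g|\le\rho}|F_\e(g)-\bar F(\pi_\e g)|=0 .$$
Since the action is cocompact, nothing is lost by looking only at the orbit. For functions that are equiLipschitz in an additional variable $t$, convergence for each $t$ is locally uniform in $t$.

There are many convergent data. Every Lipschitz function $\bar f$ on $\cT$ is a limit: extend it to a Lipschitz function on $\cY$, and extend $\bar f\circ\pi_\e$ from $\G$ to $X$ using Lemma \ref{lempi} a). Also, if $p\in\cP$ is extended to a Lipschitz function on $X$, then $\e p$ converges to $\xi\mapsto\pr p{\xi_\infty}$.

\section{Homogenization and Proof of the Main Theorem}\label{sechom}

\subsection{Outline of the Proof}
\begin{itemize}
\item[-] In subsection \ref{secdisc} we reduce \eqref{HJ} to the stationary equation \eqref{stat}.
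\item[-] In subsection \ref{secpairs} we compare the solutions at two scales $\e,\e'$, near two points $x,y$ at which their energy levels differ. Suppose that the geodesics to $x$ and $y$ end with the same word, and that the difference of the solutions rises along this word. We show that both points can be moved so that this situation is reproduced, with a definite gain.
\item[-] In subsection \ref{secstat} we double the variables, but maximize only over such pairs. The gain contradicts maximality, and this proves convergence.
\item[-] In subsections \ref{seceff} and \ref{secbeta} we construct $\bH$ and $\beta$, and in subsection \ref{secproof} we conclude.
\end{itemize}

\subsection{Reduction to the Stationary Equation}\label{secdisc}
The following is the estimate of Crandall and Liggett \cite{CL}. We include a proof because uniformity in $\e$ matters.

\begin{Lem}\label{lemCL}
If $f_\e$ is bounded and admissible, then $\big|S^\e_tf_\e-(J^\e_{t/N})^Nf_\e\big|\le C_H\,t/\sqrt N$.
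\end{Lem}

\begin{proof}
Extend $v=v^\e$ to $s<0$ by $v(x,s)=f_\e(x)-C_Hs$. The function $f_\e-C_Hs$ is a subsolution that lies below $v$ and agrees with it for $s\le0$. Hence $v$ is a subsolution on $X\times\R$. For $\tau=t/N$ and $\theta>0$ put
$$W_j(x)=\max_{s\in\R}\Big\{v(x,s)-\frac{(s-j\tau)^2}{2\theta}\Big\}.$$
If $\psi$ touches $W_j$ from above at $x$ and $s$ is a maximizer, then $(s-j\tau)/\theta+H(x,d\psi/\e)\le0$. Using the same $s$ for $W_{j-1}$ gives $W_{j-1}(x)\ge W_j(x)-\tau(s-j\tau)/\theta-\tau^2/2\theta$. So $W_j$ is a subsolution of \eqref{stat} with right-hand side $W_{j-1}+\tau^2/2\theta$. Since $W_0\le f_\e+C_H^2\theta/2$, (P2) gives
$$v(\cdot,t)\le W_N\le(J^\e_\tau)^Nf_\e+C_H^2\theta/2+N\tau^2/2\theta .$$
Optimizing in $\theta$ gives the upper bound. The lower bound is symmetric.
\end{proof}

\subsection{Comparison of Two Scales}\label{secpairs}
In this subsection and the next, $\tau>0$ is fixed, and $f_\e$ is a uniformly bounded admissible family converging to $\bar f$. We put
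$$u_\e=J^\e_\tau f_\e,\qquad U_\e=u_\e/\e,\qquad\lambda_\e=(f_\e-u_\e)/\tau,\qquad\text{so that}\quad H(x,dU_\e)=\lambda_\e(x).$$
Fix $A,K\ge1$ such that $|u_\e|\le A$, and such that $U_\e$ and $f_\e/\e$ are $K$-Lipschitz for both $d_X$ and $d$.

Given two scales $\e,\e'$ and a pair $(x,y)\in\G^2$, we call $\lambda_{\e'}(y)-\lambda_\e(x)$ the \emph{gap} of the pair, and we set
$$D(g)=U_\e(xg)-U_{\e'}(yg).$$
This function is $2K$-Lipschitz. No relation between $\e$ and $\e'$ is ever assumed.

\begin{Lem}\label{lemascent}
For each $\sigma>0$ there are $\kappa,C_0>0$ with the following property. Given $N$, let $\e,\e'$ be small enough in terms of $N$ and $\sigma$, and let $(x,y)$ have gap at least $\sigma$. Then every $z$ with $|z|\le N$ is the origin of a geodesic $(\g_j)_{0\le j\le N}$ such that
\begin{equation}\label{ascent}
D(\g_j)-D(\g_i)\ge\kappa(j-i)-C_0\qquad(0\le i\le j\le N).
\end{equation}
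\end{Lem}

\begin{proof}
We first find $r=r(\sigma)$ such that, for small $\e,\e'$, every pair with gap at least $\sigma/2$ satisfies
\begin{equation}\label{onestep}
D(s)\ge D(e)+1\quad\text{for some $s$ with }|s|\le r .
\end{equation}
Consider $W=U_\e(x\,\cdot)$ and $W'=U_{\e'}(y\,\cdot)$ on the closed ball of radius $\rho$ about $o$ in $X$. By invariance of $H$, if $\e,\e'$ are small in terms of $\rho$, there is a constant $\lambda$ such that $H(\cdot,dW)\le\lambda$ and $H(\cdot,dW')\ge\lambda+\sigma/4$ on this ball. Take a smooth $\psi$ with $|\psi-d_X(o,\cdot)|\le1$ and $\|d\psi\|\le2$. For some $c=c(\sigma,K,H)>0$, the function $W'+c\psi$ is a supersolution at level $\lambda+\sigma/8$. By the comparison principle with a strict inequality, $W-W'-c\psi$ attains its maximum on the boundary of the ball. At that point $W-W'$ exceeds its value at $o$ by at least $c(\rho-2)$. Choose $\rho$ with $c(\rho-2)\ge1+2K\,{\rm diam}(X/\G)$, and pass to a nearest orbit point. This proves \eqref{onestep}.

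Let $n=\lceil2KN\rceil$. For small $\e,\e'$, all pairs $(xg,yg)$ with $|g|\le N+rn$ have gap at least $\sigma/2$. Iterating \eqref{onestep}, we get $z=z_0,\dots,z_n$ with $d(z_k,z_{k+1})\le r$ and $D(z_{k+1})\ge D(z_k)+1$. For $k\le l$ this gives
$$(l-k)/2K\le d(z_k,z_l)\le r(l-k).$$
Let $C_M$ be the Morse constant of such sequences, and let $\g$ be a geodesic from $z_0$ to $z_n$. Its length is at least $N$.

Let $i\le j$. The point $\g_j$ is within $C_M$ of some $z_l$. By (G2), $\g_i$ is within $C_M+\delta+1$ of a geodesic from $z_0$ to $z_l$. It is therefore within $2C_M+\delta+1$ of some $z_k$ with $k\le l$. Since $D(z_l)-D(z_k)\ge l-k\ge d(z_k,z_l)/r$, we obtain \eqref{ascent} with $\kappa=1/r$ and $C_0$ independent of $N$.
\end{proof}

Given $\sigma$, put
$$C_1=1+(C_0+2K\delta)/\kappa,\qquad C_*=2K(C_1+2\delta+1),$$
and let $R$ be any integer such that
\begin{equation}\label{R}
R\ge C_1+\delta,\qquad\kappa R\ge C_0+C_*+1 .
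\end{equation}
We say that $x$ \emph{ends with} $s$ if $(x^{-1}|s^{-1})_e\ge|s|-\delta$. A pair $(x,y)$ \emph{rises along} $s$ if both $x$ and $y$ end with $s$ and $D(e)-D(s^{-1})\ge C_*$.

We need to split this condition into one on $x$ and one on $y$. Let $Q$ be the finite set of all $q=(s,\theta)\in\G\times\Z$ with $|s|=R$ and $|\theta|\le KR+1$. Define
\begin{align*}
E^\e_q&=\{x\text{ ending with }s:\ U_\e(x)-U_\e(xs^{-1})\ge\theta+C_*\},\\
F^{\e'}_q&=\{y\text{ ending with }s:\ U_{\e'}(y)-U_{\e'}(ys^{-1})\le\theta\}.
\end{align*}
Every pair in $E^\e_q\times F^{\e'}_q$ rises along $s$. Conversely, suppose that $x,y$ end with $s$, that $|s|=R$, and that $D(e)-D(s^{-1})\ge C_*+1$. Then $(x,y)\in E^\e_q\times F^{\e'}_q$ for some $q\in Q$.

\begin{Lem}\label{lemcont}
Given $R$ and $N$, let $\e,\e'$ be small enough. Suppose that $(x,y)$ has gap at least $\sigma$ and rises along some $s$ with $|s|\le N$. Then there are $q\in Q$ and $g$ with $|g|\le|s|+2R$ such that
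\begin{itemize}
\item[a)] $(xg,yg)\in E^\e_q\times F^{\e'}_q$;
\item[b)] $D(g)-D(e)\ge\kappa R$;
\item[c)] $\big\|(Z(xg)-Z(x))-(Z(yg)-Z(y))\big\|\le C_2$, where $C_2$ does not depend on $R$ or $N$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $z$ maximize $D$ on a geodesic from $e$ to $s^{-1}$. Then $D(z)-D(s^{-1})\ge C_*$, so $d(z,s^{-1})\ge C_1+2\delta+1$. Let $\g$ be a geodesic of length $2R$ from $z$ given by Lemma \ref{lemascent}, and put $g=\g_{2R}$. Then $D(g)-D(e)\ge D(g)-D(z)\ge2\kappa R-C_0$, which gives b).

We check that $\g$ does not run back towards $x^{-1}$. Let $j=\lfloor(g|s^{-1})_z\rfloor$. By (G2), $\g_j$ is within $\delta$ of the segment from $z$ to $s^{-1}$, on which $D\le D(z)$. Hence $\kappa j-C_0\le2K\delta$, and so $(g|s^{-1})_z\le C_1$. On the other hand,
$$(x^{-1}|s^{-1})_z\ge(x^{-1}|s^{-1})_e-|z|\ge d(z,s^{-1})-\delta>C_1+\delta .$$
By (G1) these two inequalities force
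\begin{equation}\label{outward}
(x^{-1}|g)_z\le C_1+\delta .
\end{equation}

It follows that $(x^{-1}|z)_g=2R-(x^{-1}|g)_z\ge R$. Since $(z|\g_R)_g=R$, (G1) gives $(x^{-1}|\g_R)_g\ge R-\delta$. This says that $xg$ ends with $\g_R^{-1}g$. The same argument applies to $y$. Finally, $D(g)-D(\g_R)\ge\kappa R-C_0\ge C_*+1$. This proves a).

By \eqref{outward}, the defect of $(xz)\cdot(z^{-1}g)$ is at most $2(C_1+\delta)$. By (G1), $(x^{-1}|z)_e\ge|z|-2\delta$, so the defect of $(xz)\cdot z^{-1}$ is at most $4\delta$. Thus \eqref{Zadd} gives
$$Z(xg)-Z(x)=Z(z^{-1}g)-Z(z^{-1})+O(C_1+\delta).$$
The same holds for $y$, and c) follows.
\end{proof}

\subsection{Convergence for the Stationary Equation}\label{secstat}

\begin{Theorem}\label{thmstat}
The family $u_\e=J^\e_\tau f_\e$ converges.
\end{Theorem}

The penalization in the proof is of a kind used for path-dependent equations \cite{Luk}. The use of one extremal point for each of finitely many states is inspired by Blackwell's approachability argument \cite{Black} and by potentials in mean-payoff games.

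\begin{proof}
Suppose not. Since the $u_\e$ are uniformly bounded, there are $\xi_0\in\cT$, scales $\e_n,\e'_n\to0$ and points $x^0_n,y^0_n\in\G$ with
$$\pi_{\e_n}x^0_n\to\xi_0,\qquad\pi_{\e'_n}y^0_n\to\xi_0,\qquad u_{\e_n}(x^0_n)-u_{\e'_n}(y^0_n)\to m>0 .$$
All pairs below are taken at the scales $(\e_n,\e'_n)$. We pass to subsequences freely.

\smallskip
\noindent{\it Step 0: choice of constants.}
Let $\sigma=m/(10\tau)$. This determines $\kappa,C_0,C_*$ and $C_2$. Choose $\vartheta>0$ with $\vartheta\le\kappa/12$ and $\vartheta(|\xi_0|+1)\le m/8$. For $\alpha\in(0,1)$ put
$$\Theta(\xi,\eta)=\frac1{\alpha^2}\|\xi_\infty-\eta_\infty\|^2+\frac1\alpha\int_0^\infty e^{-r}\|\xi(r)-\eta(r)\|^2\,dr .$$
By compactness and continuity of $\bar f$, we can fix $\alpha$ so small that $72A\alpha\le\kappa/4$ and that, for $\xi,\eta\in\cT$,
\begin{equation}\label{fclose}
\Theta(\xi,\eta)+\vartheta|\xi|\le2A\quad\Longrightarrow\quad|\bar f(\xi)-\bar f(\eta)|\le m/8 .
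\end{equation}
Put $B=4\sqrt{2A}/\alpha$. Only now choose $R$, satisfying \eqref{R} and
\begin{equation}\label{Rlarge}
\kappa R/2>B(C_2+2\delta).
\end{equation}

Along a subsequence, for each of the finitely many $q\in Q$, the sets
$$\{(\pi_{\e_n}x,u_{\e_n}(x)):x\in E_q^{\e_n}\}\qquad\text{and}\qquad\{(\pi_{\e'_n}y,u_{\e'_n}(y)):y\in F_q^{\e'_n}\}$$
converge in the sense of Kuratowski to closed, possibly empty, subsets $E_q,F_q$ of $\cT\times[-A,A]$. That is, every cluster point belongs to the limit set, and every point of the limit set is a limit along the whole subsequence. On $\cN=\bigcup_qE_q\times F_q$ consider
$$\Psi(\xi,a,\eta,b)=a-b-\Theta(\xi,\eta)-\vartheta|\xi| .$$

\smallskip
\noindent{\it Step 1: there is a point of $\cN$ at which $\Psi\ge m/4$.}
For $0\le r\le|\xi_0|$, let $x_n(r)$ be the point at distance $\min\{\lfloor r/\e_n\rfloor,|x_n^0|\}$ from $e$ on the geodesic to $x^0_n$. Define $y_n(r)$ in the same way from $\e'_n$ and $y^0_n$. We may assume that $u_{\e_n}(x_n(r))-u_{\e'_n}(y_n(r))$ converges to a Lipschitz function $\omega(r)$. Note that $\omega(|\xi_0|)=m$.

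Suppose first that $\omega(0)\ge m/2$. Then the pair $(e,e)$ has gap at least $\sigma$ for large $n$. Apply Lemma \ref{lemascent} with $z=e$. By \eqref{R}, the pair $(\g_R,\g_R)$ belongs to some $E^{\e_n}_q\times F^{\e'_n}_q$. In the limit we get a point of $\cN$ with $\Psi=\omega(0)$.

Suppose now that $\omega(0)<m/2$. Then there are arbitrarily short intervals $[r,r+\rho]$ on which $\omega\ge m/2$ and for which
$$2m':=\omega(r+\rho)-\omega(r)>0 .$$
Fix one. Write $x_n(r+\rho)=x_n(r)g_n$ and $y_n(r+\rho)=y_n(r)g'_n$. Both $\e_nZ(g_n)$ and $\e'_nZ(g'_n)$ tend to $\xi_0(r+\rho)-\xi_0(r)$. Therefore
\begin{equation}\label{samecurrent}
\e_np(g_n)-\e'_np(g'_n)\to0\qquad\text{for every }p\in\cP .
\end{equation}
We shall apply this to a potential built from the solution itself.

Put $W_n=U_{\e_n}+2K|\cdot|$ and $W'_n=U_{\e'_n}+2K|\cdot|$. Let $\mathcal B_n\subset\G$ be the ball of radius $5\rho/\e_n$ about $x_n(r)$. Fix an integer $N$ with $m'N/\rho\ge C_*+2K+2$. We may assume that for $1\le|s|\le N$ the limits
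$$\Omega(s)=\lim_n\ \max_{x\in\mathcal B_n}\big(W_n(xs)-W_n(x)\big)\le 3K|s|$$
exist. Define weights $w(s)=1+\max\{\Omega(s),K|s|\}$, so that $K|s|\le w(s)\le4K|s|$, and put
$$p(g)=\min\Big\{\sum w(s_i):\ g=s_1\cdots s_k,\ \ 1\le|s_i|\le N\Big\}.$$
This function is subadditive, and $K|g|\le p(g)\le4K|g|$. The partial products of an optimal factorization form a quasi-geodesic along which $p$ is additive. So $p\in\cP$ by Lemma \ref{lempot}.

An optimal factorization of $g_n$ has $\sum|s_i|\le4|g_n|$. The corresponding path from $x_n(r)$ thus stays in $\mathcal B_n$, and for large $n$
$$W_n(x_n(r+\rho))-W_n(x_n(r))\le p(g_n).$$
By \eqref{samecurrent} and the definition of $m'$,
$$\liminf_n\ \e'_n\Big(p(g'_n)-W'_n(y_n(r+\rho))+W'_n(y_n(r))\Big)\ge2m' .$$
Cut the geodesic from $y_n(r)$ to $y_n(r+\rho)$ into blocks of length $N$ and a shorter remainder. There are $(\rho+o(1))/(N\e'_n)$ blocks, and $p(g'_n)$ is at most the sum of their weights plus $4KN$. So for large $n$ some block, from $y$ to $ys$, satisfies
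$$w(s)\ge W'_n(ys)-W'_n(y)+m'N/\rho .$$
Since $|ys|=|y|+N$, we have $W'_n(ys)-W'_n(y)\ge KN$. This forces $w(s)=1+\Omega(s)$. Hence for large $n$ there is $x\in\mathcal B_n$ with
$$W_n(xs)-W_n(x)\ge w(s)-2\ge W'_n(ys)-W'_n(y)+C_*+2K .$$

Let $t=(x^{-1}|s)_e$, so that $|xs|-|x|=N-2t$. For the pair $(x,y)$, the last inequality reads
$$D(s)-D(e)\ge4Kt+C_*+2K .$$
Write $s=s_1s_2$ with $|s_1|=\lceil t\rceil$ and $|s_2|=N-\lceil t\rceil$. Then $D(s)-D(s_1)\ge C_*$. By (G1),
$$(x^{-1}|s_1)_s\ge\min\{(x^{-1}|e)_s,(e|s_1)_s\}-\delta=\min\{N-t,|s_2|\}-\delta=|s_2|-\delta .$$
So $xs$ ends with $s_2$. So does $ys$, because $|ys|=|y|+N$. Thus $(xs,ys)$ rises along $s_2$.

The values $f_{\e_n}(x_n(r))$ and $f_{\e'_n}(y_n(r))$ have the same limit. So the gap of $(xs,ys)$ is at least $m/(2\tau)-C\rho-o(1)$, with $C$ independent of $\rho$. This exceeds $\sigma$ if $\rho$ is small. Lemma \ref{lemcont} then gives a pair in some $E^{\e_n}_q\times F^{\e'_n}_q$, whose points lie within $6\rho/\e_n$ of $x_n(r)$ and within $6\rho/\e'_n$ of $y_n(r)$. By Lemma \ref{lempi} a), in the limit we get a point of $\cN$ with
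$$\Psi\ge m/2-C\rho-C\rho^2/\alpha^2-m/8 .$$
This is at least $m/4$ if $\rho$ was chosen small enough.

\smallskip
\noindent{\it Step 2: an extremal pair.}
By Step 1 and compactness, $\Psi$ attains its maximum on $\cN$ at some $(\bar\xi,\bar a,\bar\eta,\bar b)$, and
\begin{equation}\label{atmax}
\bar a-\bar b\ge m/4,\qquad\Theta(\bar\xi,\bar\eta)+\vartheta|\bar\xi|\le2A .
\end{equation}
Let $Q_0\ne\emptyset$ be the set of $q$ such that $(\bar\xi,\bar a)\in E_q$ and $(\bar\eta,\bar b)\in F_q$. Define
\begin{align*}
I_n(x)&=u_{\e_n}(x)-\Theta(\pi_{\e_n}x,\bar\eta)-\Theta(\pi_{\e_n}x,\bar\xi)-\vartheta\e_n|x|,\\
I'_n(y)&=-u_{\e'_n}(y)-\Theta(\pi_{\e'_n}y,\bar\xi)-\Theta(\pi_{\e'_n}y,\bar\eta).
\end{align*}
For large $n$, choose $(x_n,y_n)$ maximizing
\begin{equation}\label{weighted}
\frac{I_n(x)}{\e_n}+\frac{I'_n(y)}{\e'_n}\qquad\text{on}\qquad\bigcup_{q\in Q_0}E^{\e_n}_q\times F^{\e'_n}_q .
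\end{equation}
A maximizer exists because $I_n$ and $I'_n$ tend to $-\infty$ at infinity. We claim that
\begin{equation}\label{convmax}
(\pi_{\e_n}x_n,u_{\e_n}(x_n))\to(\bar\xi,\bar a),\qquad(\pi_{\e'_n}y_n,u_{\e'_n}(y_n))\to(\bar\eta,\bar b).
\end{equation}

We may assume that $(x_n,y_n)\in E^{\e_n}_q\times F^{\e'_n}_q$ for a fixed $q\in Q_0$. This set is a product. So, whatever the ratio $\e_n/\e'_n$, the point $x_n$ maximizes $I_n$ on $E^{\e_n}_q$, and $y_n$ maximizes $I'_n$ on $F^{\e'_n}_q$. By Kuratowski convergence, the sequence $(\pi_{\e_n}x_n,u_{\e_n}(x_n))$ is bounded, and its cluster points maximize
$$a-\Theta(\xi,\bar\eta)-\vartheta|\xi|-\Theta(\xi,\bar\xi)$$
on $E_q$. The sum of the first three terms is maximal at $(\bar\xi,\bar a)$, and the last term vanishes only at $\xi=\bar\xi$. So $(\bar\xi,\bar a)$ is the only cluster point. The argument for $y_n$ is the same, and \eqref{convmax} follows.

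By \eqref{fclose}, \eqref{atmax} and \eqref{convmax}, the gap of $(x_n,y_n)$ tends to a limit that is at least $m/(8\tau)>\sigma$. Let $g_n$, with $|g_n|\le3R$, be given by Lemma \ref{lemcont}. We may assume that $(x_ng_n,y_ng_n)\in E^{\e_n}_{q'}\times F^{\e'_n}_{q'}$ for a fixed $q'$. Since $g_n$ is bounded, this new pair also satisfies \eqref{convmax}. Hence $q'\in Q_0$, and the new pair competes in \eqref{weighted}. Therefore
\begin{equation}\label{nogain}
\Sigma_n:=\frac{I_n(x_ng_n)-I_n(x_n)}{\e_n}+\frac{I'_n(y_ng_n)-I'_n(y_n)}{\e'_n}\le0 .
\end{equation}

\smallskip
\noindent{\it Step 3: the contradiction.}
Put $z_n=Z(x_ng_n)-Z(x_n)$ and $z'_n=Z(y_ng_n)-Z(y_n)$. The difference $\pi_{\e_n}(x_ng_n)-\pi_{\e_n}x_n$ is $O(\e_nR)$ everywhere. It equals $\e_nz_n$ for $r\ge\e_n(|x_n|+3R)$, and has norm at most $2\delta\e_n$ for $r\le\e_n(|x_n|-3R)$. Expanding the squares, we get for each fixed $\eta$
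\begin{equation}\label{variation}
\limsup_n\left|\frac{\Theta(\pi_{\e_n}(x_ng_n),\eta)-\Theta(\pi_{\e_n}x_n,\eta)}{\e_n}-\Pi(\bar\xi,\eta)\cdot z_n\right|\le\frac{4\delta}\alpha\int_0^\infty e^{-r}\|\bar\xi(r)-\eta(r)\|\,dr,
\end{equation}
where the dot is the scalar product of $\ell^2$ and
$$\Pi(\xi,\eta)=\frac2{\alpha^2}(\xi_\infty-\eta_\infty)+\frac2\alpha\int_{|\xi|}^\infty e^{-r}(\xi(r)-\eta(r))\,dr .$$
For $\eta=\bar\xi$, both $\Pi$ and the right-hand side of \eqref{variation} vanish. For $\eta=\bar\eta$, \eqref{atmax} and the Cauchy--Schwarz inequality show that $\|\Pi\|\le B$ and that the right-hand side is at most $\delta B$. The same statements hold for $y_n$ and $z'_n$, with $\bar\xi$ and $\bar\eta$ exchanged.

The two momenta almost cancel. Let $l=\|\bar\xi_\infty-\bar\eta_\infty\|$, so that $l^2\le2A\alpha^2$. The interval between $|\bar\xi|$ and $|\bar\eta|$ has length at most $l$, and $\|\bar\xi(r)-\bar\eta(r)\|\le3l$ on it. Hence
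$$\|\Pi(\bar\xi,\bar\eta)+\Pi(\bar\eta,\bar\xi)\|\le6l^2/\alpha\le12A\alpha .$$
Since $\|z_n\|\le6R$ and $\|z_n-z'_n\|\le C_2$, it follows that
$$\big|\Pi(\bar\xi,\bar\eta)\cdot z_n+\Pi(\bar\eta,\bar\xi)\cdot z'_n\big|\le72A\alpha R+BC_2 .$$

The solutions contribute $D(g_n)-D(e)\ge\kappa R$ to $\Sigma_n$. Altogether,
$$\liminf_n\Sigma_n\ge\kappa R-3\vartheta R-72A\alpha R-B(C_2+2\delta)\ge\kappa R/2-B(C_2+2\delta)>0$$
by \eqref{Rlarge}. This contradicts \eqref{nogain}.
\end{proof}

\begin{Prop}\label{propconv}
If an admissible family $f_\e$ converges to $\bar f$, then $S^\e_tf_\e$ converges for every $t\ge0$. The limit depends only on $H$, $t$ and $\bar f$.
\end{Prop}

\begin{proof}
Suppose first that the $f_\e$ are uniformly bounded. By (P2) and Theorem \ref{thmstat}, applied $N$ times, $(J^\e_{t/N})^Nf_\e$ converges for each $N$. By Lemma \ref{lemCL}, so does $S^\e_tf_\e$.

In general $f_\e(o)$ converges, so for small $\e$ the data are uniformly bounded on each set $\{\e d_X(o,\cdot)\le\rho\}$. By (P1), truncating them at a high enough level does not change $S^\e_tf_\e$ on a given set of this form. This reduces the general case to the bounded one. Finally, the difference of two families with the same limit tends to zero uniformly on such sets, and (P1) gives the last assertion.
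\end{proof}

\subsection{The Effective Hamiltonian}\label{seceff}
For $\xi\in\cT$ with $|\xi|>0$, let $\dot\xi$ be the left derivative of $\xi$ at $r=|\xi|$, if it exists. It is a current with $|\dot\xi|=1$.

\begin{Def}\label{defvisc}
A function $\psi$ on $\cT\times(0,\infty)$ is \emph{differentiable} at $(\xi,t)$, with $D\psi=p\in\cP$ and $\partial_t\psi=a$, if for $\xi=\zeta*\chi$ and $\chi'\in\cT$
$$\psi(\zeta*\chi',t+s)=\psi(\xi,t)+\pr p{\chi'_\infty}-\pr p{\chi_\infty}+as+o(|\chi|+|\chi'|+|s|).$$
A continuous function $\bar v$ is a \emph{viscosity solution} of $\partial_t\bar v+\bH(D\bar v,\dot\xi)=0$ if the following holds. Whenever $\dot\xi$ exists, $\psi$ is as above, and $\bar v-\psi$ has a local maximum (respectively, minimum) at $(\xi,t)$, we have $a+\bH(p,\dot\xi)\le0$ (respectively, $\ge0$).
\end{Def}

Extend $p\in\cP$ to a Lipschitz function on $X$. By Proposition \ref{propconv}, the functions $\e p-S^\e_t(\e p)$ converge to a continuous function $G_p(\xi,t)$.

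\begin{Prop}\label{propHbar}
There is a function $\bH$ such that $G_p(\xi,s)/s\to\bH(p,\dot\xi)$ as $s\to0^+$, for every $p\in\cP$ and every $\xi$ for which $\dot\xi$ exists.
\end{Prop}

\begin{proof}
Since $S^\e_t(\e p)=\e S^1_{t/\e}p$ and $\pi_{\lambda\e}g=\lambda\cdot\pi_\e g$, we have $G_p(\lambda\cdot\xi,\lambda t)=\lambda G_p(\xi,t)$. We claim that there is $c=c(p)>0$ such that
\begin{equation}\label{local}
G_p(\zeta*\chi,t)=G_p(\chi,t)\qquad\text{for }0<t\le c|\chi| .
\end{equation}
By Proposition \ref{propspace} and (G4), there are $z_\e,g_\e$ with $\pi_\e z_\e\to\zeta$, $\pi_\e g_\e\to\chi$, and $(z_\e^{-1}|g_\e)_e$ bounded. If $d(g,g_\e)\le|g_\e|/2$, then $(g|g_\e)_e\ge|g_\e|/2\to\infty$, so $(z_\e^{-1}|g)_e$ is bounded by (G1). Thus $p(z_\e g)=p(z_\e)+p(g)+O(1)$ on this ball. Invariance of $H$ and (P1) give \eqref{local}.

Now write $\xi=\zeta*\chi$ with $|\chi|=s/c$. Then
$$G_p(\xi,s)/s=G_p(\chi,s)/s=G_p\big((c/s)\cdot\chi,c\big)/c .$$
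As $s\to0$, the path $(c/s)\cdot\chi$ tends to $[\dot\xi]$. So the statement holds with $\bH(p,\mu)=G_p([\mu],c)/c$.
\end{proof}

\subsection{Ma\~n\'e Potentials and Mather's $\beta$-Function on Currents}\label{secbeta}
In this subsection $H$ is Tonelli, with Lagrangian $L$. We refer to \cite{CI,FM} for the basic notions. Let $\phi(x,y,T)$ be the least action of a curve from $x$ to $y$ of duration $T$. Let $c_0$ be the least $k$ such that every closed curve in $X$ has non-negative $(L+k)$-action. For $k\ge c_0$ the Ma\~n\'e potential
$$\Phi_k(x,y)=\inf_{T>0}\{\phi(x,y,T)+kT\}$$
satisfies the triangle inequality, and $|\Phi_k|\le C_kd_X$. Put $\ell_k(g)=\Phi_k(o,g)$.

Let $k>c_0$, and call a curve \emph{$k$-good} if its $(L+k)$-action exceeds $\Phi_k$ by at most $1$. Subarcs of $k$-good curves are $k$-good. A $k$-good curve from $x$ to $y$ of duration $T$ satisfies
\begin{equation}\label{duration}
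(k-c_0)T\le\Phi_k(x,y)+1-\Phi_{c_0}(x,y)\le C(1+d_X(x,y)).
\end{equation}
Since $L\ge\|\cdot\|-C$, its length is also at most $C(1+d_X(x,y))$. So $k$-good curves, parametrized by arclength, are uniform quasi-geodesics, and $\ell_k\in\cP$ by Lemma \ref{lempot}. We define
\begin{equation}\label{defbeta}
\beta(\nu)=\sup_{k>c_0}\big\{\pr{\ell_k}\nu-k\big\}.
\end{equation}

\begin{Prop}\label{propaction}
The function $\beta$ is finite, continuous, convex and superlinear. If $\e_n\to0$, $\e_nZ(y_n^{-1}x_n)\to\nu$ and $t>0$, then
$$\e_n\,\phi(y_n,x_n,t/\e_n)\longrightarrow t\,\beta(\nu/t).$$
\end{Prop}

\begin{proof}
The function $F(k)=\pr{\ell_k}\nu$ is concave, non-decreasing and bounded below; extend it continuously to $c_0$. Running along geodesics at a large constant speed shows that $F(k)=o(k)$ as $k\to\infty$. Hence $F(k)-kt$ attains its maximum $t\beta(\nu/t)$ at some $k_*\ge c_0$. The lower bound for the limit follows from $\phi(\cdot,\cdot,T)\ge\Phi_k-kT$.

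For the upper bound, we multiply all durations and actions by $\e_n$. It is enough to find, for large $n$, curves from $y_n$ to $x_n$ whose duration is arbitrarily close to $t$ and whose action exceeds $F(k_*)-k_*t$ by arbitrarily little. Indeed, one can then apply this to a slightly smaller time and rest at the endpoint; the function $t\mapsto t\beta(\nu/t)$ is convex, hence continuous.

Cut a geodesic of $\G$ from $y_n$ to $x_n$ into $N$ pieces of almost equal length. For $k>c_0$, join the ends of each piece by a $k$-good curve, and let $T_n(k)$ be the total duration. Since $\ell_k$ is a potential, the total $(L+k)$-action tends to $F(k)$. So for every $k'>c_0$
\begin{equation}\label{slope}
F(k')\le F(k)+(k'-k)T_n(k)+o(1).
\end{equation}
Fix $k_1<k_*<k_2$. Taking $k=k_2$ and $k'\in(k_*,k_2)$ in \eqref{slope}, concavity gives $T_n(k_2)\le t+o(1)$.

If $k_*>c_0$, take $k_1>c_0$. In the same way $T_n(k_1)\ge t-o(1)$. Replace the $k_2$-good pieces by $k_1$-good pieces one at a time. By \eqref{duration}, each replacement changes the duration by at most $C/N+o(1)$, with $C$ independent of $N$. So at some stage the duration $T$ satisfies $|T-t|\le C/N+o(1)$. Since $\Phi_{k_1}\le\Phi_{k_2}$, the action is at most $F(k_2)-k_1T+o(1)$.

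If $k_*=c_0$, there is a closed curve with negative $(L+k_1)$-action. Before following the $k_2$-good pieces, go around a translate of this curve near $y_n$ until the total duration is $T=t+o(1)$. The action is again at most $F(k_2)-k_1T+o(1)$.

Letting $N\to\infty$ and then $k_1,k_2\to k_*$ proves the upper bound. The convergence holds along arbitrary sequences, so $\beta$ is continuous by a diagonal argument. It is convex by \eqref{defbeta}. For each $a>0$ we have $\Phi_k\ge a\,d_X$ when $k$ is large, so $\beta$ is superlinear.
\end{proof}

\subsection{Proof of the Main Theorem}\label{secproof}

\begin{proof}[Proof of the Main Theorem]
Part i) follows from Proposition \ref{propconv}, since the $v^\e$ are equiLipschitz in $t$.

\smallskip
ii) Let $\bar v-\psi$ have a local maximum at $(\xi,t)$, with $p$ and $a$ as in Definition \ref{defvisc}. Choose $x_\e$ with $\pi_\e x_\e\to\xi$. Let $\Lambda$ be a constant for which (P1) applies to both $\e p$ and $v^\e(\cdot,t-s)$. By part i) and Lemma \ref{lempi} c), for small $s>0$,
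$$\limsup_{\e\to0}\ \sup_{\e d_X(x_\e,y)\le\Lambda s}\Big\{v^\e(y,t-s)-\e p(y)+\e p(x_\e)\Big\}\le\bar v(\xi,t)-as+o(s).$$
Apply $S^\e_s$, evaluate at $x_\e$ using (P1), and let $\e\to0$. We obtain
$$\bar v(\xi,t)\le\bar v(\xi,t)-G_p(\xi,s)-as+o(s).$$
By Proposition \ref{propHbar}, $a+\bH(p,\dot\xi)\le0$. The case of a minimum is symmetric.

If $p$ is a quasimorphism, then $p(z\,\cdot)-p(z)-p(\cdot)$ is bounded uniformly in $z$, so $G_p$ does not depend on $\xi$. If $p$ is a homomorphism, it defines a class in $H^1(X/\G;\R)$. A solution of the cell problem for this class, with constant $\lambda$, lifts to a solution $W$ of $H(x,dW)=\lambda$ with $W-p$ bounded. Then $S^1_tW=W-\lambda t$, so $G_p=\lambda t$ and $\bH(p,\cdot)=\lambda$.

\smallskip
iii) Let $\pi_{\e_n}x_n\to\xi$. By the Lax--Oleinik formula,
$$v^{\e_n}(x_n,t)=\min_{y\in X}\big\{f_{\e_n}(y)+\e_n\phi(y,x_n,t/\e_n)\big\}.$$
Let $y_n$ be an orbit point nearest to a minimizer. Since $L$ is superlinear and the data are admissible, $\e_nd(x_n,y_n)$ is bounded. For each $k>c_0$,
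$$v^{\e_n}(x_n,t)\ge f_{\e_n}(y_n)+\e_n\ell_k(y_n^{-1}x_n)-kt-O(\e_n).$$
Let $\zeta,\chi,\chi'$ be given by Lemma \ref{lempi} c). Passing to the limit and taking the supremum over $k$, we get
$$\bar v(\xi,t)\ge\bar f(\zeta*\chi')+t\beta\big((\chi_\infty+\check\chi'_\infty)/t\big).$$

Conversely, let $\xi=\zeta*\chi$ and $\chi'\in\cT$ be arbitrary. Take $z_n$ on the geodesic to $x_n$ with $\pi_{\e_n}z_n\to\zeta$. By Proposition \ref{propspace} and (G4), there are $g_n$ such that $\pi_{\e_n}g_n\to\chi'$ and $y_n=z_n\cdot g_n$ has bounded defect. Then $\pi_{\e_n}y_n\to\zeta*\chi'$. Along a subsequence, $\e_nZ(y_n^{-1}x_n)$ tends to some $\nu$. Subadditivity of $\ell_k$ gives $\pr{\ell_k}\nu\le\pr{\ell_k}{\chi_\infty+\check\chi'_\infty}$ for all $k>c_0$. By Proposition \ref{propaction},
$$\bar v(\xi,t)\le\bar f(\zeta*\chi')+t\beta(\nu/t)\le\bar f(\zeta*\chi')+t\beta\big((\chi_\infty+\check\chi'_\infty)/t\big).$$
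This proves the formula, and shows that the minimum is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lempot}, each $d_i(o,\cdot)$ is a potential, so the data converge. The first assertion is part i) at the constant path. For the second, let $g_T$ be an orbit point nearest to $\g(T)$. By (G3) and \eqref{pot}, each potential is additive along $\g$ up to a bounded error. Apply Kingman's theorem to each coordinate of $Z$. It shows that $Z(g_T)/T$ tends to one and the same current $\nu$ for almost every geodesic. By (G3), $\pi_\e g_{r/\e}\to[r\nu]$. Hence $v^\e(\g(r/\e),t)\to\bar v([r\nu],t)$.
\end{proof}

\begin{Rem}
Part i) and Corollary \ref{cor} also hold when $H$ is only continuous and coercive. Such an $H$ is a uniform limit of locally Lipschitz invariant Hamiltonians, and changing $H$ by at most $\eta$ changes $v^\e(\cdot,t)$ by at most $\eta t$.
\end{Rem}

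\appendix
\section{A Cover on which Homogenization Fails}\label{app}

We prove Theorem \ref{thmB}. The group will look like a tree at some scales and contain large cycles at others, and the solutions will detect the difference. We use two facts on $C'(1/6)$ presentations \cite[Chapter V]{LS}, \cite[Chapter III.$\Gamma$]{BH}. A non-empty reduced word that represents the identity contains more than half of a relator (Greendlinger's lemma). Consequently, finite $C'(1/6)$ presentations define hyperbolic groups.

\subsection{The Group}
In the free group on $a,b$ put
$$A_n=b^na^nb^{2n}a^{2n}\cdots b^{10n}a^{10n},\qquad B_n=a^nb^na^{2n}b^{2n}\cdots a^{10n}b^{10n}.$$
For a sequence with $n_{i+1}>10n_i$, let $\G=\langle a,b\mid A_{n_i}B_{n_i}^{-1},\ i\ge1\rangle$. Let $\G_i$ be defined by the first $i$ relators. Each ordered pair of consecutive syllables occurs only once among the cyclic relators and their inverses. So a piece meets at most three syllables. In $A_nB_n^{-1}$, which has length $220n$, a piece therefore has length at most $30n$. Thus the presentation is $C'(1/6)$.

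We choose the sequence inductively. Given $n_1,\dots,n_i$, let $\delta_i\ge1$ be a constant for which (G2) holds in $\G_i$. Put $\e_i=1/(i\delta_i)$ and take $n_{i+1}>10n_i+100/\e_i$. By Greendlinger's lemma, words of length at most $110n_{i+1}$ that are trivial in $\G$ are trivial in $\G_i$. So the balls of radius $1000/\e_i$ in $\G$ and in $\G_i$ are isometric.

The exponent sums of $a$ and of $b$ are homomorphisms on $\G$. Hence positive words are geodesic. Let $\mathfrak h(a)=1$ and $\mathfrak h(b)=-1$. The functions $p_\pm=|\cdot|\pm\mathfrak h$ are $2$-Lipschitz, and non-decreasing along geodesics from $e$.

\subsection{The Surface}
Attach two flat cylinders of length $1$ to a four-holed sphere of very small diameter, so as to obtain a smooth closed surface $M$ of genus two. Collapse the sphere to a point and each cylinder to its axis. This is a $1$-Lipschitz map onto a wedge of two circles of length $1$, labelled $a$ and $b$. Both circles are images of based loops in $M$ of length at most $5/4$.

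Let $X$ be the cover of $M$ defined by the resulting surjection $\pi_1(M)\to\G$. On the orbit, $d\le d_X\le\frac54d$. For $x\in\G$ the Lax--Oleinik formula gives
\begin{equation}\label{drop}
\mathcal G_\e(x):=\sum_\pm\big(\e p_\pm(x)-v^\e_\pm(x,1)\big)=\sum_\pm\max_{y\in\G}\Big\{\e p_\pm(x)-\e p_\pm(y)-\tfrac12\e^2d_X(x,y)^2\Big\}+O(\e).
\end{equation}
The maximizers satisfy $\e d(x,y)\le4$.

\begin{proof}[Proof of Theorem \ref{thmB}]
First let $n=n_i$, $\e=1/n$ and $x=A_n=B_n$, so that $\e|x|=110$. In \eqref{drop} take $y=xa^{-n}$ for $p_+$ and $y=xb^{-n}$ for $p_-$. Each term is at least $2-\frac12(5/4)^2$. Hence
\begin{equation}\label{cycle}
\liminf_i\ \mathcal G_{1/n_i}(A_{n_i})\ge39/16 .
\end{equation}

Next let $\e=\e_i$, and let $x$ be any point with $\e|x|\le111$. Let $y_\pm$ be the maximizers in \eqref{drop}. Let $z_\pm$ be the points at distance $\lfloor(x|y_\pm)_e\rfloor$ from $e$ on a fixed geodesic to $x$. Then $d(x,z_\pm)\le d(x,y_\pm)+1$, and (G2) in $\G_i$ gives $p_\pm(y_\pm)\ge p_\pm(z_\pm)-2\delta_i$. Let $z$ be the one of $z_\pm$ that is nearer to $e$, and put $s=\e d(x,z)$. Since $p_\pm(z_\pm)\ge p_\pm(z)$ and $p_++p_-=2|\cdot|$, we get
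\begin{equation}\label{tree}
\mathcal G_{\e_i}(x)\le2s-\tfrac12s^2+O(1/i)\le2+O(1/i).
\end{equation}

Suppose now that maps $\pi_\e$ with properties a), b), c) exist. By a), the points $\pi_{1/n_i}A_{n_i}$ have a cluster point $\xi$. By b), there is a full family with $\pi_\e x_\e\to\xi$. By c), $\e|x_\e|=\frac12\e(p_++p_-)(x_\e)$ tends to $110$. By c) and \eqref{cycle}, $\mathcal G_\e(x_\e)$ tends to a limit that is at least $39/16>2$. This contradicts \eqref{tree}.
\end{proof}

\end{document}
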